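\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[paper=a4paper]{geometry}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{corintro}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\pk}{\mathcal{H}}
\newcommand*{\Mod}{\mathcal{M}}
\newcommand*{\A}{\mathcal{A}}
\newcommand*{\B}{\mathcal{B}}
\newcommand*{\Com}{\mathcal{C}_\hslash}
\newcommand*{\FCom}{\widehat{\mathcal{C}}_\hslash}
\newcommand*{\Cusp}{\mathcal{S}}
\newcommand*{\Geo}{\mathcal{G}_\hslash}
\newcommand*{\LL}{\mathcal{L}}
\newcommand*{\OO}{\mathcal{O}}
\newcommand*{\ff}{\mathbf{f}}
\newcommand*{\bg}{\mathbf{g}}
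\newcommand*{\psl}{\mathrm{PSL}(2,\mathbb{R})}
\newcommand*{\ic}{\mathrm{i}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\dd}{\mathop{}\!\mathrm{d}}

\title[Convergent star products and closed geodesics]{Convergent star products on modular forms and closed geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
For every lattice in \(\psl\), we prove that the Rankin-Cohen star product converges for \(|\hslash|\leq1\) on an explicit completion of the algebra of modular forms. We classify the traces of the resulting algebras. Beyond those of the formal deformation, they are the cycle integrals along closed geodesics, and a geodesic of length \(\ell\) appears exactly when \(|\hslash|>\tanh(\ell/4)\).
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Rankin-Cohen brackets go back to Cohen's paper~\cite[Theorem 7.1]{Coh}. Let \(\Gamma\) be a lattice in \(\psl\) and \(\Mod_*=\bigoplus_{k\geq0}\Mod_{2k}\) its algebra of modular forms. The \(n\)-th bracket of \(f\in\Mod_{2k}\) and \(g\in\Mod_{2k'}\) is
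\[
[f,g]_n=\sum_{i=0}^n(-1)^i\binom{2k+n-1}{n-i}\binom{2k'+n-1}{i}f^{(i)}g^{(n-i)}\in\Mod_{2k+2k'+2n},
\]
where derivatives are taken with respect to \(z\). The Eholzer product
\begin{equation}\label{eq_star}
f\star_\hslash g=\sum_{n\geq0}[f,g]_n\hslash^n
\end{equation}
is associative as a formal series in \(\hslash\); see~\cite{Zag,CMZ,Yao,LP}. Similar deformations were built by Connes \& Moscovici~\cite{CM} on modular Hecke algebras and by Dumas \& Royer~\cite{DR} on quasimodular forms. Odd weights, Jacobi forms and quasi-Jacobi forms are treated in~\cite{DM,CDMR,DMR,RS}. All these deformations are formal. Convergent series of brackets occur in~\cite{UU,vDP}, but for square integrable holomorphic functions, and a non zero modular form is never square integrable on the whole upper half plane \(\pk\).

In this paper, we sum the series~\eqref{eq_star} and show that its sum detects the closed geodesics of \(\Gamma\backslash\pk\). Write \(y=\Im z\). Let \(\A\) be the space of series \(\ff=\sum_{k\geq0}f_k\), with \(f_k\in\Mod_{2k}\), such that
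\[
\|\ff\|_{C,\rho}=\sum_{k\geq0}\frac{\rho^k}{k!}\sup_{z\in C}y^k|f_k(z)|<\infty
\]
for every compact set \(C\subset\pk\) and every \(0<\rho<1\). This is a Fr\'echet space in which \(\Mod_*\) is dense. The condition says that \(\sum f_k(z)\xi^k/k!\) is a holomorphic function on the unit disc bundle \(\{|\xi|<y\}\). We write \(\A_{\geq N}\) for the subspace where \(f_k=0\) for \(k<N\), and \(\Cusp\) for the subspace where every \(f_k\) vanishes at every cusp. If \(\Gamma\) is cocompact, then \(\Cusp=\A\).

\begin{theoremintro}[Convergence]\label{thm_A}
Let \(\hslash\in\CC\) with \(|\hslash|\leq1\).
\begin{enumerate}[i)]
\item For all \(\ff\) and \(\bg\) in \(\A\), the series \(\ff\star_\hslash\bg=\sum_n[\ff,\bg]_n\hslash^n\) converges absolutely in \(\A\), uniformly in \(\hslash\). It defines a continuous associative product on \(\A\).
\item Let \(|\hslash|=\tanh(r/4)\) with \(0<r\leq\infty\), and let \(\Omega\) be the set of pairs of points of \(\pk\) at hyperbolic distance less than \(r\). Then \((\A_{\geq1},\star_\hslash)\) is isomorphic to the algebra of holomorphic functions on \(\Omega\) that are \(\Gamma\)-invariant of weight \((1/2,3/2)\) and holomorphic at the cusps, with the product
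\[
(K\circ K')(z,w)=\int_w^zK(z,t)K'(t,w)\dd t.
\]
\end{enumerate}
\end{theoremintro}

The proof of i) is local. It therefore applies to the deformations of~\cite[Theorem A]{DR}, including the one that preserves the depth.

\begin{corintro}[Quasimodular forms]
Consider a derivation of the algebra \(\CC[E_2,E_4,E_6]\) that raises the weight by \(2\), and form the brackets with this derivation in place of \(\dd/\dd z\). The resulting star product converges for \(|\hslash|\leq1\) to a continuous associative product on a Fr\'echet completion of \(\CC[E_2,E_4,E_6]\).
\end{corintro}

Our main result concerns the traces of \((\A,\star_\hslash)\), that is, the linear forms that vanish on the space \(\Com\) of finite sums of commutators. The formal deformation only gives access to the larger space
\[
\FCom=\bigcap_{N\geq1}\left(\Com+\A_{\geq N}\right).
\]
Let \(\gamma=\bigl(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\bigr)\in\Gamma\) be hyperbolic, with \(a+d=2\cosh(\ell(\gamma)/2)\), so that \(\ell(\gamma)>0\) is the length of the associated closed geodesic. We set
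\[
Q_\gamma(z)=\frac{cz^2+(d-a)z-b}{a+d+2},\qquad
\tau_\gamma(\ff)=\sum_{k\geq1}\frac{\hslash^{-k}}{(k-1)!}\int_{z_0}^{\gamma z_0}f_k(z)Q_\gamma(z)^{k-1}\dd z.
\]
Up to normalisation, these integrals are the cycle integrals of Shintani~\cite{Shi} and Katok~\cite{Kat}. They depend only on the conjugacy class of \(\gamma\). Let \(\Geo\) be the set of hyperbolic conjugacy classes of \(\Gamma\), primitive or not, that satisfy
\[
\tanh\frac{\ell(\gamma)}{4}<|\hslash|.
\]

\begin{theoremintro}[Classification of traces]\label{thm_B}
Let \(\Gamma\) be any lattice and let \(0<|\hslash|\leq1\).
\begin{enumerate}[i)]
\item For each \(\gamma\in\Geo\), the series \(\tau_\gamma\) is a continuous trace on \((\A,\star_\hslash)\).
\item The following sequence is exact:
\[
0\longrightarrow\Com\longrightarrow\FCom\xrightarrow{\ (\tau_\gamma)\ }\prod_{\gamma\in\Geo}\CC\longrightarrow0.
\]
\item The space \(\FCom\) is a subspace of \(\Cusp\) that contains \(\Cusp\cap\A_{\geq N}\) for large \(N\). Its codimension \(\nu(\Gamma)\) in \(\Cusp\) is finite and independent of \(\hslash\).
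\item Every continuous trace agrees on \(\FCom\) with a unique finite linear combination of the \(\tau_\gamma\), \(\gamma\in\Geo\).
\end{enumerate}
\end{theoremintro}

\begin{remark}
Point i) contains the relations
\[
\sum_{n\text{ odd}}\frac{1}{(k+k'+n-1)!}\int_{z_0}^{\gamma z_0}[f,g]_n(z)\,Q_\gamma(z)^{k+k'+n-1}\dd z=0\qquad(f\in\Mod_{2k},\ g\in\Mod_{2k'}).
\]
Point iv) is a converse theorem: on cusp forms of large weight, these relations and a growth condition characterise the linear combinations of cycle integrals.
\end{remark}

\begin{remark}
For \(\Gamma\) cocompact and \(0<|\hslash|<1\), we obtain \(\dim\A/\Com=\nu(\Gamma)+\#\Geo\). The jumps of this dimension give the length spectrum with its multiplicities. In particular, the algebras \((\A,\star_\hslash)\) fall into infinitely many isomorphism classes, although their truncations \(\A/\A_{\geq N}\) do not depend on \(\hslash\neq0\) up to isomorphism.
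\end{remark}

For the modular group, the answer is explicit. Let \(H(n)\) be the number of \(\mathrm{SL}(2,\Z)\)-classes of integral binary quadratic forms of discriminant \(n\), primitive or not.

\begin{theoremintro}[The modular group]\label{thm_C}
Let \(\Gamma=\mathrm{PSL}(2,\Z)\) and \(0<|\hslash|\leq1\). An element \(\ff\) of \(\A\) is a finite sum of commutators if and only if \(\ff\in\Cusp\) and \(\tau_\gamma(\ff)=0\) for all \(\gamma\in\Geo\). For \(|\hslash|<1\), we have
\[
\dim\Cusp/\Com=\sum_{3\leq t<2\frac{1+|\hslash|^2}{1-|\hslash|^2}}H(t^2-4).
\]
\end{theoremintro}

Thus every series of cusp forms in \(\A\) is a sum of commutators when \(0<|\hslash|\leq1/\sqrt5\), and this fails as soon as \(|\hslash|>1/\sqrt5\).

\begin{remark}
Several tools come from earlier work. The kernel that we attach to a modular form is a summed version of the pseudodifferential operator of Cohen, Manin \& Zagier~\cite{CMZ}, with their parameter \(\kappa=1/2\). It is a variant of the integral transforms of Adachi~\cite{Ada} and Kobayashi \& Pevzner~\cite{KP}. Factorial weights are those of the analytic symbols of Boutet de Monvel \& Kr\'ee~\cite{BK}; the point of Theorem~\ref{thm_A} is that the radius \(\rho=1\) is kept. For \(\Gamma\) cocompact and torsion free, the pseudoconvexity of \(\Gamma\backslash\pk^2\) is due to Diederich \& Ohsawa~\cite{DO}. The way we complete this surface at the cusps follows the twisted fundamental groupoid of Gualtieri, Li \& Pym~\cite{GLP}. We know of no earlier result relating the traces of a Rankin-Cohen deformation to closed geodesics.
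\end{remark}

\section{Number theoretic and analytic background}
\subsection{Modular forms}\label{sec_mod}
For \(\sigma=\bigl(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\bigr)\), let \(j(\sigma,z)=cz+d\) and \((f|_{2k}\sigma)(z)=j(\sigma,z)^{-2k}f(\sigma z)\). If \(\alpha\) and \(\beta\) are real and \(\alpha+\beta\in2\Z\), the action of weight \((\alpha,\beta)\) on functions of two variables is
\[
(H|_{\alpha,\beta}\sigma)(z,w)=j(\sigma,z)^{-\alpha}j(\sigma,w)^{-\beta}H(\sigma z,\sigma w).
\]
The same branch of \(\log j(\sigma,\cdot)\) is used in both factors. The result depends neither on this branch nor on the sign of the matrix.

The operator
\begin{equation}\label{eq_RC}
H\longmapsto\sum_{i=0}^n(-1)^i\binom{\alpha+n-1}{n-i}\binom{\beta+n-1}{i}\partial_z^i\partial_w^{n-i}H\Big|_{z=w}
\end{equation}
intertwines the weights \((\alpha,\beta)\) and \(\alpha+\beta+2n\), by~\cite[Theorem 7.1]{Coh}. This is a polynomial identity in the weights and in the entries of \(\sigma\). It therefore holds locally for all weights and all complex homographies.

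Let \(\mathcal X\) be the compact Riemann surface obtained by adding the cusps to \(\Gamma\backslash\pk\). We fix a common multiple \(m\geq1\) of the orders of the elliptic points. We also fix a multiple \(p>2m\) of \(2m\) with the following properties, which hold for all large \(p\) by the Riemann-Roch theorem.
\begin{enumerate}[(R1)]
\item The forms of \(\Mod_p\) have no common zero, in \(\pk\) or at a cusp, and they embed \(\mathcal X\) in a projective space.
\item Each of \(\Mod_p\) and \(\Mod_{p-2m}\) contains a form that vanishes at no elliptic point.
\item At each elliptic point of \(\pk\), some form of \(\Mod_{p-2}\) has a simple zero. At each other point of \(\pk\), and at each cusp, some form of \(\Mod_{p-2}\) does not vanish.
\end{enumerate}

\subsection{Beta integrals}
We write \(t_x=w+x(z-w)\) for \(0\leq x\leq1\). In the next lemma, convexity is Euclidean and \(j_t\) stands for \(j(\sigma,t)\).

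\begin{lemma}\label{lem_beta}
Let \(\sigma\in\psl\) and let \(U\subset\pk\) be open, with \(U\) and \(\sigma U\) convex. For \(z,w\in U\), \(s,s'>0\) and \(\varphi\) holomorphic on \(\sigma U\), we have
\[
\int_0^1(1-x)^{s-1}x^{s'-1}\frac{\varphi(\sigma t_x)}{j_{t_x}^{s+s'}}\dd x
=\frac{1}{j_z^{s'}j_w^{s}}\int_0^1(1-x)^{s-1}x^{s'-1}\varphi\bigl(\sigma w+x(\sigma z-\sigma w)\bigr)\dd x.
\]
\end{lemma}
\begin{proof}
We have \(\sigma t_x=\sigma w+x'(\sigma z-\sigma w)\), where
\[
x=x'\frac{j_{t_x}}{j_z},\qquad1-x=(1-x')\frac{j_{t_x}}{j_w},\qquad\dd x=\frac{j_{t_x}^2}{j_zj_w}\dd x'.
\]
The variable \(x'\) runs over an arc of a circle from \(0\) to \(1\). Since \(\sigma U\) is convex, Cauchy's theorem allows us to replace this arc by its chord.
\end{proof}

For \(k\geq1\), let \(\mu_k\) be the probability measure on \([0,1]\) proportional to \(x^{k-3/2}(1-x)^{k-1/2}\dd x\). Euler's integral and~\cite[15.1.13]{AS} give
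\begin{equation}\label{eq_hyper}
\int_0^1\frac{\dd\mu_k(x)}{(1-xT)^k}={}_2F_1\left(k-\tfrac12,k;2k;T\right)=\left(\frac{2}{1+\sqrt{1-T}}\right)^{2k-1}\qquad(T\notin[1,\infty)).
\end{equation}
With \(T=1-\ee^\ell\), this becomes
\begin{equation}\label{eq_tanh}
\frac{\ee^{\ell/4}(\ee^\ell-1)^{k-1}}{4^k}\int_0^1\frac{\dd\mu_k(x)}{(1+x(\ee^\ell-1))^k}=\frac{\tanh(\ell/4)^{k-1}}{4\cosh(\ell/4)}.
\end{equation}
We also need the generating function of the Jacobi polynomials~\cite[(4.4.5)]{Sze}:
\begin{equation}\label{eq_jacobi}
\sum_{n\geq0}P_n^{(a,b)}(x)T^n=\frac{2^{a+b}}{W(1-T+W)^a(1+T+W)^b},\qquad W=\sqrt{1-2xT+T^2}.
\end{equation}

\subsection{Strongly pseudoconvex surfaces}
If \(\mathcal F\) is a coherent sheaf and \(D\) is a divisor, \(\mathcal F(-ND)\) denotes \(\mathcal F\otimes\OO(-ND)\).

\begin{theorem}[Grauert, Narasimhan]\label{thm_van}
Let \(S\) be a complex surface and \(D\subset S\) a smooth connected compact curve on which \(\OO(-D)\) has positive degree. Assume that \(S\) has a continuous plurisubharmonic exhaustion that is strictly plurisubharmonic outside \(D\). Then, for every coherent sheaf \(\mathcal F\) on \(S\), we have \(H^1(S,\mathcal F(-ND))=0\) for all large \(N\).
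\end{theorem}
We recall how this follows from the literature. By~\cite{Gra,Nar}, there is a proper map \(\pi\) from \(S\) onto a Stein space that contracts \(D\) to a point and is an isomorphism elsewhere. The bundle \(\OO(-D)\) is ample relative to \(\pi\). Hence \(R^1\pi_*\mathcal F(-ND)\), which is supported at one point, vanishes for large \(N\) by~\cite[Chapter IV, Theorem 2.1]{BS}. Cartan's Theorem~B concludes.

\subsection{Questions at issue}\label{sec_issue}
For any \(\hslash\in\CC\), formula~\eqref{eq_star} defines a product on \(\prod_k\Mod_{2k}\), since each weight receives finitely many terms. If \(\hslash\neq0\), the rescaling \(f_k\mapsto\hslash^{-k}f_k\) transforms \(\star_\hslash\) into \(\star_1\). The size of \(\hslash\) thus matters only when a growth condition is imposed. Is \(\A\) stable under the product? If so, which elements of \(\A\) are sums of commutators?

For \(n\geq1\), the bracket \([f,g]_n\) is a cusp form, because each of its terms contains a derivative. It follows that
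\begin{equation}\label{eq_incl}
\Com\subset\FCom\subset\Cusp.
\end{equation}
An element of \(\FCom\) can be written as a sum of commutators up to any given weight. The difficulty is to find all the obstructions to doing so exactly. We do not estimate the successive approximations. Instead, we replace series by functions of two variables and restrict these to the graphs of the elements of \(\Gamma\).

\section{Convergent star products}
\subsection{Kernels}\label{sec_ker}
We fix \(0<r\leq\infty\) and set \(\theta=\tanh(r/4)\). Let \(d\) be the hyperbolic distance and \(\Omega=\{(z,w)\in\pk^2\colon d(z,w)<r\}\).

A \emph{kernel of index} \(s>0\) is an expression \(K=(z-w)^{s-1}H\) with \(H\) holomorphic on \(\Omega\). A kernel of index \(s+1\) is also one of index \(s\), and kernels of integral index are functions. If \(K'=(z-w)^{s'-1}H'\), we define \(K\circ K'=\int_w^zK(z,t)K'(t,w)\dd t\) by
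\[
K\circ K'=(z-w)^{s+s'-1}\int_0^1(1-x)^{s-1}x^{s'-1}H(z,t_x)H'(t_x,w)\dd x.
\]
This makes sense because the points at distance less than \(r\) from both \(z\) and \(w\) form a Euclidean convex set. Composition is continuous, and it is associative by Fubini's theorem.

Let \(a\) and \(b\) be real with \(a-b+2s\in2\Z\). The action of \emph{type} \((a,b)\) of \(\psl\) on kernels of index \(s\) is the action of weight \((a+s-1/2,\,s+1/2-b)\) on \(H\). One should think of \(K\) as an operator from weight \(b+1/2\) to weight \(a+1/2\). By Lemma~\ref{lem_beta}, composition is equivariant from types \((a,b)\) and \((b,c)\) to type \((a,c)\).

Let \(K\) be \(\Gamma\)-invariant and let \(\sigma\infty\) be a cusp of width \(h\). Then \(H|\sigma\) is a function of
\[
q=\ee^{2\pi\ic w/h}\quad\text{and}\quad u=z-w.
\]
We say that \(K\) is \emph{holomorphic at the cusps} if all these functions extend holomorphically across \(\{q=0\}\), and \emph{cuspidal} if moreover they vanish there. Let \(V_s(a,b)\) be the space of \(\Gamma\)-invariant kernels of index \(s\) and type \((a,b)\) that are holomorphic at the cusps. We have \(V_s(a,b)\circ V_{s'}(b,c)\subset V_{s+s'}(a,c)\). We abbreviate \(V_N=V_N(0,0)\). The algebra in Theorem~\ref{thm_A}~ii) is \(V_1\).

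For \(F\in\Mod_c\), we write \(FK=F(z)K\) and \(KF=KF(w)\). If \(K\) has type \((a,b)\), these kernels have types \((a+c,b)\) and \((a,b-c)\).

\subsection{Expansion of a kernel}
For \(k\geq1\) and \(f\) holomorphic on \(\pk\), let
\[
\Psi_k(f)(z,w)=\frac{(z-w)^{k-1}}{(-4)^k(k-1)!}\int_0^1f(t_x)\dd\mu_k(x).
\]
Lemma~\ref{lem_beta} with \(s=k+1/2\) and \(s'=k-1/2\) gives
\begin{equation}\label{eq_cov}
\Psi_k(f|_{2k}\sigma)=\Psi_k(f)|_{1/2,3/2}\,\sigma.
\end{equation}
Let \(\B_\theta\) be the Fr\'echet space of series \(\ff=\sum_{k\geq1}f_k\), where \(f_k\) is any holomorphic function on \(\pk\) and is given the weight \(2k\), such that \(\|\ff\|_{C,\rho}<\infty\) for all compact \(C\) and all \(\rho<\theta\).

\begin{proposition}\label{prop_exp}
The map \(\Psi(\ff)=\sum_k\Psi_k(f_k)\) is an equivariant isomorphism of Fr\'echet spaces from \(\B_\theta\) onto \(\OO(\Omega)\). The kernel \(\Psi(\ff)\) has index \(N\) if and only if \(f_k=0\) for \(k<N\).
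\end{proposition}
\begin{proof}
We first have
\[
(\Im z)^{1/4}(\Im w)^{3/4}|\Psi_k(f)(z,w)|\leq\frac{\tanh(d(z,w)/4)^{k-1}}{4(k-1)!}\sup y^k|f|,
\]
where the supremum is over the geodesic segment from \(w\) to \(z\). Indeed, \eqref{eq_cov} reduces this to \(w=\ic\) and \(z=\ic\ee^\ell\), where it follows from~\eqref{eq_tanh}. So \(\Psi\) is well defined and continuous.

Let \(R_n\) be the operator~\eqref{eq_RC} with \((\alpha,\beta)=(1/2,3/2)\). If \(K=(z-w)^nH/n!\), Vandermonde's identity gives
\begin{equation}\label{eq_lead}
R_nK(t)=(-1)^n\binom{2n}{n}H(t,t).
\end{equation}
Hence \(R_{k-1}\Psi_k(f)=c_kf\), where \(c_k=-4^{-k}\binom{2k-2}{k-1}\) and \(|c_k|\geq1/(8k)\). Clearly \(R_n\Psi_k(f)=0\) for \(n<k-1\). For \(n\geq k\), the function \(R_n\Psi_k(f)\) is a constant multiple of \(f^{(n-k+1)}\) and depends equivariantly on \(f\). It vanishes for \(f=1\), hence for \(f=z^{-2k}\), so the constant is zero. It follows that \(f_k=c_k^{-1}R_{k-1}\Psi(\ff)\).

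Conversely, let \(K\in\OO(\Omega)\) and define \(f_k=c_k^{-1}R_{k-1}K\). Fix a compact set \(C\) and \(\rho<\theta\). For \(t\in C\), the homography
\[
\sigma_t(x)=\Re t+\ic\,\Im t\,\frac{1+x}{1-x}
\]
maps the unit disc onto \(\pk\), with \(\sigma_t(0)=t\) and \(|\sigma_t'(0)|=2\Im t\). The image of \(\{|x|\leq\rho\}\) has hyperbolic diameter \(4\operatorname{artanh}\rho<r\). Therefore \(K|_{1/2,3/2}\sigma_t\) is bounded on the closed bidisc of radius \(\rho\), uniformly for \(t\in C\), by a continuous seminorm \(M\) of \(K\). Equivariance and Cauchy's inequalities give
\[
(2\Im t)^{n+1}|R_nK(t)|\leq\frac{M}{\rho^n}\sum_{i=0}^n\binom{n}{i}\binom{n+1}{i}i!\,(n-i)!\leq\frac{2^{n+1}n!\,M}{\rho^n}.
\]
So \(\sup_Cy^k|f_k|\leq8M\,k!\,\rho^{1-k}\). As \(\rho<\theta\) is arbitrary, \(\ff\) lies in \(\B_\theta\) and depends continuously on \(K\). All the \(R_n\) annihilate \(K-\Psi(\ff)\). By~\eqref{eq_lead}, this function vanishes to infinite order on the diagonal, so it is zero. The last assertion follows from the formula for \(f_k\).
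\end{proof}

\subsection{The product formula}
\begin{proposition}\label{prop_prod}
For \(f\) and \(g\) holomorphic on \(\pk\), of weights \(2k\geq2\) and \(2k'\geq2\), we have
\[
\Psi_k(f)\circ\Psi_{k'}(g)=\sum_{n\geq0}\Psi_{k+k'+n}([f,g]_n).
\]
\end{proposition}
\begin{proof}
By Proposition~\ref{prop_exp}, the left hand side is a convergent sum \(\sum_i\Psi_i(h_i)\). Each \(h_i\) is a bidifferential expression in \(f\) and \(g\) with constant coefficients. It is thus enough to check the formula for \(f=\ee^{\alpha t}\) and \(g=\ee^{\beta t}\) with \(\alpha+\beta\neq0\), as an identity of formal series in \(u=z-w\).

Write \(\Psi_k(f)=\ee^{\alpha w}\psi(u)\) and \(\Psi_{k'}(g)=\ee^{\beta w}\chi(u)\). The left hand side is \(\ee^{(\alpha+\beta)w}\) times the convolution of \(\psi(u)\) and \(\ee^{\alpha u}\chi(u)\). We divide both sides by \(\ee^{(\alpha+\beta)w}\) and apply the formal Laplace transform \(u^{i-1}/(i-1)!\mapsto\eta^{-i}\). Put
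\[
\xi_0=\sqrt\eta,\qquad\xi_1=\sqrt{\eta-\alpha},\qquad\xi_2=\sqrt{\eta-\alpha-\beta}.
\]
By~\eqref{eq_hyper}, the transform of \(\psi\) is \((-1)^k/\bigl(2\xi_0(\xi_0+\xi_1)^{2k-1}\bigr)\). The left hand side becomes
\begin{equation}\label{eq_left}
\frac{(-1)^{k+k'}}{4\xi_0\xi_1(\xi_0+\xi_1)^{2k-1}(\xi_1+\xi_2)^{2k'-1}}.
\end{equation}
With \(x=(\alpha-\beta)/(\alpha+\beta)\), the explicit formula for Jacobi polynomials reads
\[
[f,g]_n=(-1)^n(\alpha+\beta)^nP_n^{(2k'-1,2k-1)}(x)\,\ee^{(\alpha+\beta)t}.
\]
So the right hand side becomes
\[
\frac{(-1)^{k+k'}}{2\xi_0(\xi_0+\xi_2)^{2k+2k'-1}}\sum_{n\geq0}P_n^{(2k'-1,2k-1)}(x)T^n,\qquad T=\frac{\xi_0-\xi_2}{\xi_0+\xi_2}.
\]
In~\eqref{eq_jacobi}, we now have
\[
W=\frac{2\xi_1}{\xi_0+\xi_2},\qquad1-T+W=\frac{2(\xi_1+\xi_2)}{\xi_0+\xi_2},\qquad1+T+W=\frac{2(\xi_0+\xi_1)}{\xi_0+\xi_2},
\]
and we recover~\eqref{eq_left}.
\end{proof}

\subsection{Summation of the Eholzer product}
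We now prove Theorem~\ref{thm_A}. By Propositions~\ref{prop_exp} and~\ref{prop_prod}, \(\star_1\) is a continuous associative product on \(\B_\theta\), and \(\Psi\) transforms it into composition. We adjoin the constants in weight \(0\); they satisfy \([1,g]_n=[g,1]_n=0\) for \(n\geq1\).

Take \(\theta=1\), a compact set \(C\) and \(\rho<\rho'<1\). When \(|\hslash|=1\), the rescaling of \S\ref{sec_issue} preserves all the defining seminorms. So one of them, say \(\|\cdot\|\), satisfies
\[
\|\ff\star_\hslash\bg\|_{C,\rho'}\leq M\|\ff\|\,\|\bg\|\qquad(|\hslash|=1)
\]
for some constant \(M\). Each component of \(\ff\star_\hslash\bg\) is a polynomial in \(\hslash\), and Cauchy's formula gives the same bound for \([\ff,\bg]_n\). This bracket has no component of weight less than \(2n\), whence
\begin{equation}\label{eq_bound}
\|[\ff,\bg]_n\|_{C,\rho}\leq M(\rho/\rho')^n\|\ff\|\,\|\bg\|.
\end{equation}
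Since \(\A\) is closed in \(\CC\oplus\B_1\) and stable under the brackets, point i) follows.

For ii), take \(\theta=|\hslash|\). By equivariance, \(\Psi(\ff)\) is \(\Gamma\)-invariant if and only if every \(f_k\) is. If \(f=\sum_{n\geq0}a_n\ee^{2\pi\ic nz/h}\), then
\[
\Psi_k(f)=\frac{u^{k-1}}{(-4)^k(k-1)!}\sum_{n\geq0}a_nq^n\int_0^1\ee^{2\pi\ic nxu/h}\dd\mu_k(x).
\]
If all the \(f_k\) are holomorphic at a cusp, the maximum principle shows that \(\sum\Psi_k(f_k)\) converges across \(\{q=0\}\). The converse follows from \(f_k=c_k^{-1}R_{k-1}\Psi(\ff)\). Therefore
\begin{equation}\label{eq_iso}
(\A_{\geq1},\star_\hslash)\longrightarrow(V_1,\circ),\qquad\ff\longmapsto\sum_{k\geq1}\hslash^{-k}\Psi_k(f_k)
\end{equation}
is an isomorphism. It maps \(\A_{\geq N}\) onto \(V_N\), and series of cusp forms onto cuspidal kernels. This proves Theorem~\ref{thm_A}.

For the Corollary, view the derivation as a polynomial vector field on \(\CC^3\). Through each point of a countable dense set, choose an integral curve \(c\) defined on a disc, and a homography \(\sigma\) from \(\pk\) onto this disc. The map that sends \(f\) of weight \(2k\) to \((f\circ c)|_{2k}\sigma\) preserves the brackets, by \S\ref{sec_mod}. Pulling back the seminorms of \(\CC\oplus\B_1\) by all these maps gives a metrisable locally convex topology on \(\CC[E_2,E_4,E_6]\). The bound~\eqref{eq_bound} and associativity pass to its completion.

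\section{Traces of the star products}
In the whole section, \(|\hslash|=\tanh(r/4)\), and we use the isomorphism~\eqref{eq_iso}. The space \(\Com\) is thus the linear span of the commutators of \(V_1\). The words ``\(N\) large'' refer to a bound that does not depend on the kernel under consideration.

\subsection{Cycle integrals}
We begin with point i) of Theorem~\ref{thm_B}. For each element of \(\psl\), choose a lift to the universal covering group, that is, a branch of \(\log j\). The centraliser of a non trivial element is a one parameter group, so the lifts can be chosen compatibly with conjugation. We do so, taking the real branch for the identity and for the dilations. For \(\gamma\in\Gamma\) and \(K\in V_1\), set
\[
K^\gamma(z,w)=j(\gamma,z)^{-1/2}K(\gamma z,w),\qquad\omega_\gamma(K)=K^\gamma(w,w)\dd w.
\]
The form \(\omega_\gamma(K)\) is holomorphic on \(U_\gamma=\{w\colon d(\gamma w,w)<r\}\). This set is geodesically convex. For \(\gamma\) hyperbolic, it is non empty exactly when the class of \(\gamma\) is in \(\Geo\). The invariance of \(K\) gives
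\begin{equation}\label{eq_conj}
\delta^*\omega_{\delta\gamma\delta^{-1}}(K)=\omega_\gamma(K)\qquad(\delta\in\Gamma).
\end{equation}
For \(\gamma\in\Geo\), we define the period \(T_\gamma(K)=\int_{z_0}^{\gamma z_0}\omega_\gamma(K)\), with \(z_0\in U_\gamma\). It is a continuous linear form on \(V_1\).

\begin{proposition}\label{prop_trace}
The period \(T_\gamma\) is a trace. If \(K\) is the image of \(\ff\) under~\eqref{eq_iso}, then \(\tau_\gamma(\ff)=-4\cosh(\ell(\gamma)/4)\,T_\gamma(K)\).
\end{proposition}
\begin{proof}
After conjugation, \(\gamma z=\ee^\ell z\) and \(Q_\gamma(z)=-\tanh(\ell/4)z\). For real \(x\) and \(x'\), let \(\widetilde K(x,x')=\ic\,\ee^{x/4+3x'/4}K(\ic\ee^x,\ic\ee^{x'})\). Then \(\widetilde K(x+\ell,x'+\ell)=\widetilde K(x,x')\) and
\[
T_\gamma(K\circ L)=\int_{\mathbb R/\ell\Z}\int_x^{x+\ell}\widetilde K(x+\ell,t)\,\widetilde L(t,x)\dd t\dd x.
\]
The change of variables \((x,t)\mapsto(t,x+\ell)\) preserves the domain of integration and exchanges the roles of \(K\) and \(L\). So \(T_\gamma\) is a trace.

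For \(f\in\Mod_{2k}\) and \(c>0\), the integral of \(f(cz)z^{k-1}\dd z\) from \(z_0\) to \(\gamma z_0\) is \(c^{-k}\) times that of \(f(z)z^{k-1}\dd z\). We use this with \(c=1+x(\ee^\ell-1)\) and apply~\eqref{eq_tanh}. We find
\[
T_\gamma(\Psi_k(f))=(-1)^k\frac{\tanh(\ell/4)^{k-1}}{4\cosh(\ell/4)}\int_{z_0}^{\gamma z_0}f(z)z^{k-1}\dd z,
\]
and we sum over \(k\).
\end{proof}

\subsection{The surface of geodesic segments}
Choose a torsion free normal subgroup \(\Gamma'\) of finite index in \(\Gamma\). Let \(\mathcal X'\) be the compactification of \(\Gamma'\backslash\pk\). Over a neighbourhood of each cusp, the surface \(\Gamma'\backslash\Omega\) has the coordinates \((q,u)\) of \S\ref{sec_ker}, where \(h\) is now the width for \(\Gamma'\). We add the \emph{cusp line} \(\{q=0,\ u\in\CC\}\) for each cusp and obtain a complex surface \(S\). The closure \(D\) of the diagonal is a copy of \(\mathcal X'\).

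The weight \((\alpha,\beta)\) defines a line bundle \(\LL(\alpha,\beta)\) on \(S\), trivialised along the cusp lines by \(H\mapsto H|\sigma\). The finite group \(\Gamma/\Gamma'\) acts on \(S\) and on these bundles. The function \(z-w\) is an invariant section of \(\LL(-1,-1)\) with divisor \(D\), so \(\OO(-D)\simeq\LL(1,1)\). Consequently, \(V_{s+N}(a,b)\) is the space of invariant sections of \(\LL(-ND)\), for a line bundle \(\LL\) that does not depend on \(N\).

\begin{lemma}\label{lem_lift}
Let \(\mathcal F\to\mathcal F'\) be an equivariant morphism of coherent sheaves on \(S\). For \(N\) large, every invariant section of \(\mathcal F'(-ND)\) that is locally in the image of \(\mathcal F(-ND)\) is the image of an invariant global section.
\end{lemma}
\begin{proof}
We apply Theorem~\ref{thm_van} to the kernel of the morphism and average over \(\Gamma/\Gamma'\). It remains to check the hypotheses of that theorem.

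The restriction of \(\OO(-D)\) to \(D\) is the bundle of forms of weight \(2\) on \(\mathcal X'\), which has positive degree. A metric of positive curvature on it provides a \(\Gamma'\)-invariant conformal metric \(\lambda(z)|\dd z|\) on \(\pk\) with \(\log\lambda\) strictly subharmonic. At each cusp, the logarithm of its density extends to a smooth strictly subharmonic function of \(q\). Let
\[
\Phi(z,w)=|z-w|^2\lambda(z)\lambda(w).
\]
This function is smooth and plurisubharmonic on \(S\). Away from \(D\) and the cusp lines, \(\log\Phi\) is strictly plurisubharmonic. At a point \((0,u)\) with \(u\neq0\), the Levi form of \(\log\Phi\) degenerates only in the direction \(\partial_u\), and \(\partial_u\log\Phi=1/u\neq0\). Hence \(\Phi\) is strictly plurisubharmonic outside \(D\).

Assume first that \(r=\infty\). The invariant function \(\lambda_0=y\lambda\) has a positive lower bound, and
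\[
\Phi=4\sinh^2(d(z,w)/2)\,\lambda_0(z)\lambda_0(w).
\]
So \(d\) is bounded on each sublevel set of \(\Phi\). If moreover \(w\) is close to a cusp, then \(z\) lies in the same horodisc, where \(\lambda\) is bounded below, and \(u\) is bounded. Thus \(\Phi\) is an exhaustion.

If \(r<\infty\), we add \((\sinh^2(r/2)-\sinh^2(d/2))^{-1}\) to \(\Phi\). This is allowed because \(\sinh^2(d/2)=|z-w|^2/(4\Im z\,\Im w)\) has a plurisubharmonic logarithm and extends continuously by \(0\) to the cusp lines.
\end{proof}

\subsection{Factorisation and commutators}
The algebra \(V_1\) contains no differential operator. We show that commutators with such operators nevertheless lie in \(\Com\) when the index is large. The tool is the kernel of fractional integration
\[
I_s=\frac{(z-w)^{s-1}}{(s-1)!}\in V_s(\tfrac12-s,\tfrac12+s)\qquad(s>0),
\]
where the factorial is defined by the Gamma function.

\begin{lemma}\label{lem_abel}
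For \(s,t>0\), the map \(K\mapsto K\circ I_s\) is a bijection from \(V_t(a,\frac12-s)\) onto \(V_{t+s}(a,\frac12+s)\).
\end{lemma}
\begin{proof}
We first ignore \(\Gamma\). The map \(K\mapsto K\circ I_1\) is a bijection from kernels of index \(t\) to kernels of index \(t+1\), with inverse \(-\partial_w\). Since \(I_s\circ I_{s'}=I_{s+s'}\), right composition with any \(I_s\) is injective. Let \(L\) have index \(t+s\) and let \(n>s\) be an integer. The kernel \(K=(-\partial_w)^n(L\circ I_{n-s})\) has index \(t\) and satisfies \(K\circ I_n=L\circ I_{n-s}\), hence \(K\circ I_s=L\). By uniqueness, \(K\) depends equivariantly on \(L\). The formula for \(K\) shows that holomorphy at the cusps is preserved.
\end{proof}

\begin{lemma}\label{lem_fact}
Let \(a\) and \(b\) be positive multiples of \(p\) and let \(n\geq1\) be an integer. For \(N\) large, every \(L\in V_N(-a,b)\) is a finite sum of kernels \(X\circ Y\) with \(X\in V_n(-a,0)\) and \(Y\in V_n(0,b)\).
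\end{lemma}
\begin{proof}
Choose a multiple \(c>\max(b,n)\) of \(p\). Put \(s=b-1/2\) and \(s'=c-s\). By (R1), neither \(\Mod_c\) nor \(\Mod_{c-b}\) has a common zero. Lemma~\ref{lem_lift} then shows that a kernel of large index is a finite sum of kernels \(L'F\), with \(F\) in either of these spaces. Using this fact and Lemma~\ref{lem_abel} alternately, we write
\begin{align*}
L&=L_1\circ I_s,&&L_1\in V_{N-s}(-a,1-b),\\
L_1&=\textstyle\sum L_2F,&&L_2\in V_{N-s}(-a,1-b+c),\quad F\in\Mod_c,\\
L_2&=L_3\circ I_{s'},&&L_3\in V_{N-c}(-a,b-c),\\
L_3&=\textstyle\sum XG,&&X\in V_{N-c}(-a,0),\quad G\in\Mod_{c-b}.
\end{align*}
We take \(Y=(GI_{s'})\circ(FI_s)\), which lies in \(V_c(0,b)\).
\end{proof}

For a differential operator \(P=\sum_i\varphi_i\partial^i\) and a kernel \(K\) of integral index, we set
\[
PK=\sum_i\varphi_i(z)\partial_z^iK,\qquad KP=\sum_i(-\partial_w)^i\bigl(\varphi_i(w)K\bigr),\qquad[P,K]=PK-KP.
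\]
We use the operators
\begin{equation}\label{eq_P}
P=F^{-1}[G,\cdot\,]_n,\qquad0\neq F\in\Mod_p,\quad G\in\Mod_{p-2n},\quad0\leq n\leq m,
\end{equation}
where the second argument of the bracket has weight \(1/2\). They commute with the action of \(\Gamma\) in weight \(1/2\). The coefficient of \(\partial^n\) is a non zero constant times \(G/F\).

\begin{lemma}\label{lem_comm}
Let \(P\) be as in~\eqref{eq_P}. For \(N\) large and \(L\in V_N(-(n+1)p,p)\), the kernel \([P,F^{n+1}LF]\) belongs to \(\Com\cap V_{N-n}\).
\end{lemma}
\begin{proof}
The assertion on the index is clear. By Lemma~\ref{lem_fact}, it is enough to treat \(L=X\circ Y\), with \(X\) and \(Y\) of index \(n+1\). Let \(X'=F^{n+1}X\) and \(Y'=YF\). The powers of \(F\) cancel the poles of \(P\), so that \(X'\), \(Y'\), \(PX'\) and \(Y'P\) are all in \(V_1\). As \(X\) and \(Y\) vanish to order \(n\) on the diagonal, differentiation under the integral and integration by parts produce no boundary term. Hence
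\[
P(X'\circ Y')=(PX')\circ Y',\quad(X'\circ Y')P=X'\circ(Y'P),\quad(Y'P)\circ X'=Y'\circ(PX').
\]
So \([P,X'\circ Y']\) is the commutator of \(PX'\) and \(Y'\) plus the commutator of \(Y'P\) and \(X'\).
\end{proof}

\subsection{Restriction to the graphs}\label{sec_graph}
Let \(P=\sum\varphi_i\partial^i\) be as in~\eqref{eq_P} and let \(K=F^{n+1}LF\) be as in Lemma~\ref{lem_comm}. We have \([P,K]^\gamma=[P,K^\gamma]\). Dividing \(\partial_z^i-(-\partial_w)^i\) by \(\partial_z+\partial_w\), we obtain Lagrange's identity
\begin{equation}\label{eq_lagr}
\omega_\gamma([P,K])=\dd B_\gamma(P,K),\qquad B_\gamma(P,K)=\sum_i\sum_{a+b=i-1}\partial_z^a(-\partial_w)^b\bigl(\varphi_i(w)K^\gamma\bigr)\Big|_{z=w}.
\end{equation}
The function \(B_\gamma\) is unaffected by a homographic change of coordinate. Indeed, the difference of the two expressions is a differential operator in \(K^\gamma\) all of whose values are constant functions, and such an operator is zero. In particular, the family \((B_\gamma)\) satisfies the analogue of~\eqref{eq_conj}. If \(P\) has order \(1\) and leading coefficient \(v\), then
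\begin{equation}\label{eq_first}
B_\gamma(P,K)=v(w)K^\gamma(w,w).
\end{equation}

Let \(Z\subset S\) be the closure of the image of the graphs \(\{z=\gamma w\}\), for \(\gamma\neq1\) in \(\Gamma\). This is an analytic curve, which we give its reduced structure. It has three kinds of points.
\begin{enumerate}[(a)]
\item Points \((\gamma w_0,w_0)\) with \(w_0\) not elliptic. They lie on a single graph and not on \(D\).
\item Points \((0,u_0)\) of a cusp line. Near such a point, \(Z\) is the curve \(\{u=u_0\}\), which is the graph of a parabolic element, and \(u_0\neq0\).
\item Points \((\gamma w_0,w_0)\) with \(w_0\) elliptic of order \(e\). We take \(\gamma=1\) if the point is on \(D\). The graphs through it are those of the \(\gamma\varepsilon\), where \(\varepsilon\) fixes \(w_0\). In the disc model centred at \(w_0\), the element \(\varepsilon\) is the rotation by an \(e\)-th root of unity \(\zeta\), and
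\begin{equation}\label{eq_rot}
K^{\gamma\varepsilon}(z,w)=c_\zeta K^\gamma(\zeta z,w)
\end{equation}
with a constant \(c_\zeta\neq0\) independent of \(K\).
\end{enumerate}

The next proposition is the core of the paper.

\begin{proposition}\label{prop_main}
For \(N\) large, every cuspidal \(K\in V_N\) such that \(T_\gamma(K)=0\) for all \(\gamma\in\Geo\) belongs to \(\Com\).
\end{proposition}
\begin{proof}
We subtract elements of \(\Com\) from \(K\) until nothing is left. By~\eqref{eq_incl}, the kernel remains cuspidal at each stage.

\emph{Step 1: primitives.} For \(\gamma\neq1\) with \(U_\gamma\neq\emptyset\), the form \(\omega_\gamma(K)\) has a primitive \(\pi_\gamma\) on \(U_\gamma\). This primitive is invariant under the centraliser of \(\gamma\) in \(\Gamma\), which is cyclic. For \(\gamma\) hyperbolic, this follows from \(T_\gamma(K)=0\). For \(\gamma\) parabolic, it follows from the cuspidality of \(K\). For \(\gamma\) elliptic, it is automatic, and we choose \(\pi_\gamma\) to vanish at the fixed point. We put \(\pi_1=0\). By~\eqref{eq_conj}, we may thus arrange that
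\begin{equation}\label{eq_prim}
\pi_{\delta\gamma\delta^{-1}}(\delta w)=\pi_\gamma(w)\qquad(\gamma,\delta\in\Gamma).
\end{equation}

\emph{Step 2: elliptic points.} We reduce to the case where each \(\pi_\gamma\) vanishes at all the elliptic points of \(U_\gamma\). By (R2), there is an operator \(P=F^{-1}[G,\cdot\,]_m\) such that \(F\) and \(G\) vanish at no elliptic point. Let \(\Sigma\) be the set of points of kind (c) outside \(D\). It is closed and discrete in \(S\). If a kernel \(K_0\) vanishes to order \(m-1\) at such a point, then~\eqref{eq_lagr} and~\eqref{eq_rot} give
\[
B_{\gamma\varepsilon}(P,K_0)(0)=c_\zeta\varphi_m(0)\sum_{a+b=m-1}\zeta^a\,\partial_z^a(-\partial_w)^bK_0^\gamma(0,0).
\]
The sum is an arbitrary polynomial in \(\zeta\) of degree less than \(m\), and \(m\geq e\). So we can choose the \((m-1)\)-jet of \(K_0\) in such a way that these \(e\) numbers are the \(\pi_{\gamma\varepsilon}(0)\). Since \(\Gamma\) acts freely outside the diagonal, \eqref{eq_prim} allows us to make these choices equivariantly.

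By Lemma~\ref{lem_lift}, all these jets are those of a single kernel \(K_0=F^{m+1}LF\), with \(L\) of index \(N+m\). We replace \(K\) by \(K-[P,K_0]\) and \(\pi_\gamma\) by \(\pi_\gamma-B_\gamma(P,K_0)\), as Lemma~\ref{lem_comm} permits. The new \(\pi_\gamma\) vanishes at the elliptic points not fixed by \(\gamma\), by construction. It still vanishes at a fixed point of \(\gamma\), because \(K_0\) vanishes to order at least \(m\) on \(D\).

\emph{Step 3: vanishing on the graphs.} Let \((F_i,G_i)\) run over the pairs of elements of a basis of \(\Mod_p\) and a basis of \(\Mod_{p-2}\). Let \(P_i=F_i^{-1}[G_i,\cdot\,]_1\), with leading coefficient \(v_i=(p-2)G_i/F_i\). We look for \(K_i=F_i^2L_iF_i\), with \(L_i\in V_N(-2p,p)\), such that
\begin{equation}\label{eq_solve}
\sum_iv_i(w)K_i^\gamma(w,w)=\pi_\gamma(w)\qquad(\gamma\neq1).
\end{equation}
This prescribes the restriction to \(Z\) of \((p-2)\sum_iF_i(z)^2G_i(w)L_i(z,w)\), which depends \(\OO_S\)-linearly on the \(L_i\). The prescribed data are invariant by~\eqref{eq_prim}. By Lemma~\ref{lem_lift}, applied with \(\mathcal F'\) a line bundle on \(Z\), it is enough to solve~\eqref{eq_solve} near each point of \(Z\) with \(L_i\) divisible by \((z-w)^{N-1}\). We use a single value of \(i\) each time, chosen by (R1) and (R3).

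At a point of kind (a), some \(F_i(z)^2G_i(w)\) is invertible, and a solution exists. The same holds at a point of kind (b), where \(\pi_\gamma\) is a holomorphic function of \(q\) because \(K\) is cuspidal. At a point of kind (c), Step 2 and~\eqref{eq_rot} give
\[
\pi_{\gamma\varepsilon}(w)=c_\zeta\,w\int_0^1K^\gamma(x\zeta w,xw)\dd x.
\]
We choose \(i\) such that \(F_i\) does not vanish at the elliptic point and \(v_i\) has a simple zero there. In the disc coordinate, a solution is then
\[
K_i^\gamma(z,w)=\frac{w}{v_i(w)}\int_0^1K^\gamma(xz,xw)\dd x.
\]
If the point is on \(D\), this germ is divisible by \((z-w)^{N-1}\), since \(K\) is.

So~\eqref{eq_solve} has a global solution. The kernel \(K'=K-\sum_i[P_i,K_i]\) is in \(V_{N-1}\) and is congruent to \(K\) modulo \(\Com\). By~\eqref{eq_lagr} and~\eqref{eq_first}, it vanishes on \(Z\).

\emph{Step 4: division.} By (R1), the minors \(G(z)F(w)-F(z)G(w)\), for \(F\) and \(G\) in a basis of \(\Mod_p\), generate the ideal of the diagonal of \(\mathcal X\times\mathcal X\). Near a point of \(S\) that lies over this diagonal, they therefore generate the same ideal as \(t(z)-t(w)\), where \(t\) is a local coordinate on \(\mathcal X\). Elsewhere, they generate the unit ideal.

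The section \(K'/(z-w)^{N-3}\) vanishes on \(Z\), on \(D\) and on the cusp lines. We claim that it belongs locally to the ideal of the minors. Away from the cusp lines, \(t(z)-t(w)\) takes the form \(z^e-w^e\) with \(e\geq1\), and this is a reduced equation of \(Z\cup D\). At a cusp of width \(h\) for \(\Gamma\), we take \(t(w)=\ee^{2\pi\ic w/h}\), so that
\[
t(z)-t(w)=t(w)\bigl(\ee^{2\pi\ic u/h}-1\bigr).
\]
Our section is a holomorphic function of \((t(w),u)\) that vanishes for \(t(w)=0\) and for \(u\in h\Z\). This proves the claim.

Lemma~\ref{lem_lift} now provides kernels \(L_{F,G}\in V_{N-2}(-p,p)\) such that
\[
K'=\sum_{F,G}\left(GL_{F,G}F-FL_{F,G}G\right)=\sum_{F,G}\left[G/F,\,FL_{F,G}F\right].
\]
By Lemma~\ref{lem_comm} with \(n=0\), we have \(K'\in\Com\).
\end{proof}

\subsection{Classification}
To finish the proof of Theorem~\ref{thm_B}, we show that the periods satisfy no relation.

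\begin{proposition}\label{prop_interp}
For \(N\) large and for any family \((x_\gamma)_{\gamma\in\Geo}\) of complex numbers, there is a cuspidal \(K\in V_N\) with \(T_\gamma(K)=x_\gamma\) for all \(\gamma\in\Geo\).
\end{proposition}
\begin{proof}
Take one \(\gamma\) in each class of \(\Geo\). The quotient of \(U_\gamma\) by the centraliser of \(\gamma\) is an annulus, with coordinate \(\xi\). It carries a holomorphic function \(\varphi\neq0\) that vanishes to order at least \(m\) at the images of the elliptic points. Some Laurent coefficient of \(\varphi\) is non zero. Hence a suitable form \(c\,\xi^n\varphi(\xi)\dd\xi\), with \(c\in\CC\) and \(n\in\Z\), has period \(x_\gamma\) along \(\gamma\). We prescribe this form as \(\omega_\gamma(K)\), and use~\eqref{eq_conj} for the conjugates of \(\gamma\).

Let \(Z'\subset Z\) be the union of the hyperbolic graphs. It meets neither \(D\) nor the cusp lines. Our data define an invariant holomorphic section on \(Z'\). Indeed, at a point of kind (c), the product \(\prod_{\zeta'\neq\zeta}(z-\zeta'w)\) restricts to a non zero multiple of \(w^{e-1}\) on the branch \(z=\zeta w\) and to zero on the other branches. We extend this section by zero on the cusp lines, and lift it to \(V_N\) by Lemma~\ref{lem_lift}.
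\end{proof}

Write \(\Cusp_N=\Cusp\cap\A_{\geq N}\). Let \(N\) be large, \(N'\geq N\) and \(\ff\in\Cusp_N\). By Proposition~\ref{prop_interp}, some \(\bg\in\Cusp_{N'}\) has the same periods as \(\ff\). By Proposition~\ref{prop_main}, \(\ff-\bg\in\Com\). Since \(N'\) is arbitrary, \(\Cusp_N\subset\FCom\). With~\eqref{eq_incl}, this gives
\begin{equation}\label{eq_formal}
\FCom=\Com+\Cusp_N\qquad(N\text{ large}).
\end{equation}

Point ii) follows from~\eqref{eq_formal} and Propositions~\ref{prop_trace}, \ref{prop_main} and~\ref{prop_interp}. By~\eqref{eq_formal} again, \(\FCom\) is closed and of finite codimension in \(\Cusp\). This codimension can be computed in \(\A/\A_{\geq N}\) for any large \(N\), and the rescaling of \S\ref{sec_issue} shows that it does not depend on \(\hslash\). This is point iii).

Finally, the surjection in ii) is a continuous map of Fr\'echet spaces, hence is open. The restriction to \(\FCom\) of a continuous trace therefore comes from a unique continuous linear form on \(\prod_{\Geo}\CC\). Such a form involves finitely many coordinates, and point iv) follows.

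\subsection{The modular group}
It remains to prove Theorem~\ref{thm_C}. The bracket \([E_4,E_6]_1\) is a non zero multiple of \(\Delta=E_4^3-E_6^2\), and
\[
[E_4^{a+1}E_6^b,E_6]_1=(a+1)E_4^aE_6^b\,[E_4,E_6]_1.
\]
So every cusp form is a first bracket. The commutator of \(f\) and \(g\) is \(2\hslash[f,g]_1\) plus cusp forms of higher weight. Induction on the weight gives \(\FCom=\Cusp\), and the first assertion follows from Theorem~\ref{thm_B}.

If \(\gamma\) has trace \(t\geq3\), then \(\tanh^2(\ell(\gamma)/4)=(t-2)/(t+2)\). For \(|\hslash|<1\), its class is thus in \(\Geo\) if and only if \(t<2(1+|\hslash|^2)/(1-|\hslash|^2)\). The map \(\gamma\mapsto(t+2)Q_\gamma\) is an \(\mathrm{SL}(2,\Z)\)-equivariant bijection from the matrices of trace \(t\) to the integral quadratic forms of discriminant \(t^2-4\). There are therefore \(H(t^2-4)\) classes of trace \(t\), which gives the dimension formula.

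\begin{thebibliography}{CDMR}
\bibitem[AS]{AS} M.~Abramowitz and I.~A. Stegun, \emph{Handbook of mathematical functions}, National Bureau of Standards, 1964.
\bibitem[Ada]{Ada} M.~Adachi, \emph{On weighted Bergman spaces of a domain with Levi-flat boundary}, arXiv:1703.08165.
\bibitem[BS]{BS} C.~B\u{a}nic\u{a} and O.~St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.
\bibitem[BK]{BK} L.~Boutet de Monvel and P.~Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier \textbf{17} (1967).
\bibitem[CDMR]{CDMR} Y.~Choie, F.~Dumas, F.~Martin and E.~Royer, \emph{Formal deformations of the algebra of Jacobi forms and Rankin-Cohen brackets}, arXiv:1801.00582.
\bibitem[Coh]{Coh} H.~Cohen, \emph{Sums involving the values at negative integers of \(L\)-functions of quadratic characters}, Math. Ann. \textbf{217} (1975).
\bibitem[CMZ]{CMZ} P.~B. Cohen, Yu.~Manin and D.~Zagier, \emph{Automorphic pseudodifferential operators}, in Algebraic aspects of integrable systems, Birkh\"auser, 1997.
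\bibitem[CM]{CM} A.~Connes and H.~Moscovici, \emph{Rankin-Cohen brackets and the Hopf algebra of transverse geometry}, Mosc. Math. J. \textbf{4} (2004).
\bibitem[DO]{DO} K.~Diederich and T.~Ohsawa, \emph{Harmonic mappings and disc bundles over compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985).
\bibitem[vDP]{vDP} G.~van Dijk and M.~Pevzner, \emph{Ring structures for holomorphic discrete series and Rankin-Cohen brackets}, arXiv:math/0512096.
\bibitem[DM]{DM} F.~Dumas and F.~Martin, \emph{Invariants of formal pseudodifferential operator algebras and algebraic modular forms}, arXiv:1907.05167.
\bibitem[DMR]{DMR} F.~Dumas, F.~Martin and E.~Royer, \emph{Differential algebras of quasi-Jacobi forms of index zero}, arXiv:2410.11344.
\bibitem[DR]{DR} F.~Dumas and E.~Royer, \emph{Poisson structures and star products on quasimodular forms}, Algebra Number Theory \textbf{8} (2014), arXiv:1306.3634.
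\bibitem[Gra]{Gra} H.~Grauert, \emph{\"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. \textbf{146} (1962).
\bibitem[GLP]{GLP} M.~Gualtieri, S.~Li and B.~Pym, \emph{The Stokes groupoids}, J. Reine Angew. Math. \textbf{739} (2018).
\bibitem[Kat]{Kat} S.~Katok, \emph{Closed geodesics, periods and arithmetic of modular forms}, Invent. Math. \textbf{80} (1985).
\bibitem[KP]{KP} T.~Kobayashi and M.~Pevzner, \emph{Inversion of Rankin-Cohen operators via holographic transform}, Ann. Inst. Fourier \textbf{70} (2020).
\bibitem[LP]{LP} Q.~Labriet and L.~Poulain d'Andecy, \emph{Identities for Rankin-Cohen brackets, Racah coefficients and associativity}, arXiv:2304.10803.
\bibitem[Nar]{Nar} R.~Narasimhan, \emph{The Levi problem for complex spaces II}, Math. Ann. \textbf{146} (1962).
\bibitem[RS]{RS} M.~Raum and A.~V. Shepler, \emph{Pseudodifferential Jacobi forms and geometric Rankin-Cohen brackets}, arXiv:2606.30409.
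\bibitem[Shi]{Shi} T.~Shintani, \emph{On construction of holomorphic cusp forms of half integral weight}, Nagoya Math. J. \textbf{58} (1975).
\bibitem[Sze]{Sze} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, American Mathematical Society, 1975.
\bibitem[UU]{UU} A.~Unterberger and J.~Unterberger, \emph{Algebras of symbols and modular forms}, J. Anal. Math. \textbf{68} (1996).
\bibitem[Yao]{Yao} Y.-J. Yao, \emph{Rankin-Cohen deformations and representation theory}, arXiv:0708.1528.
\bibitem[Zag]{Zag} D.~Zagier, \emph{Modular forms and differential operators}, Proc. Indian Acad. Sci. Math. Sci. \textbf{104} (1994).
\end{thebibliography}
\end{document}
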